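# THE STABLE MANIFOLD THEOREM FOR STOCHASTIC DIFFERENTIAL EQUATIONS VIA A NONLINEAR PROJECTION

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We give a short proof of the local stable manifold theorem of Mohammed and Scheutzow, with its original hypotheses and all of its conclusions. One contraction argument shows that, near a hyperbolic stationary trajectory, every small vector is uniquely the difference of a stable point and an unstable point. The map sending the vector to the stable point is a smooth idempotent, and an explicit chart that linearizes it yields both manifolds. The proof rests on Oseledec's theorem and on pointwise moment bounds for the forward flow. It quotes no invariant manifold theorem.

## 1. Introduction.

Let $\phi$ be the stochastic flow on $\mathbf R^d$ of one of the equations

$$d\phi(t)=\overset{\circ}{F}(\circ dt,\phi(t)),\qquad \phi(s)=x,\tag{S}$$

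$$d\phi(t)=F(dt,\phi(t)),\qquad \phi(s)=x,\tag{I}$$

where the driving spatial semimartingale has stationary ergodic increments. Mohammed and Scheutzow ([M-S.1], Theorem 3.1) proved that a hyperbolic stationary trajectory of $\phi$ has smooth, measurable local stable and unstable manifolds. These contract at the rates given by the Lyapunov spectrum and are eventually invariant in continuous time. Their result is restated below as Theorem 3.1.

Our proof runs as follows. Center the flow at the stationary trajectory, and look for a two-sided orbit that decays in both time directions and makes one prescribed jump $v$ at time zero. For small $v$ there is exactly one small orbit of this kind. Let $\sigma(v)$ be its position just after the jump. Uniqueness shows that $v$ is a stable point exactly when $\sigma(v)=v$, that $-v$ is an unstable point exactly when $\sigma(v)=0$, and that $\sigma\circ\sigma=\sigma$. A smooth idempotent is conjugate to its derivative by an explicit formula, so both sets are manifolds.

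The estimates needed for this come from a single inequality, $w(s)w(t)\le w(s+t)$, for a two-sided exponential weight $w$. It makes the nonlinear term of the fixed point equation an absolutely convergent series in $C^{k,\epsilon}$. This gives the contraction, the full smoothness and explicit radii together. The same equation, read with other weights, gives the sharp rates.

Stable manifolds for stochastic flows were first obtained by Carverhill [C] on compact manifolds. The proof in [M-S.1] applies Ruelle's nonlinear ergodic theorem [Ru.1] to the flow and to its inverse. It reopens Ruelle's proof and his perturbation theorem to follow their constants in continuous time. Its integrability conditions come from the spatial estimates of [M-S.2] and a majorizing measure argument. None of these steps is needed here. Nor do we use the adapted norms of Pesin theory [B-P], a cut-off, or a graph transform.

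The closest earlier proofs use Perron's method on spaces of one-sided sequences. See Irwin [Ir], Wells [We] and Abbondandolo and Majer [A-M] for fixed points, and Mañé [Ma], Lian and Lu [L-L] and Ghani Varzaneh and Riedel [G-R.1], [G-R.2] for cocycles. The most direct argument for cocycles known to us is that of [G-R.1], which also covers infinite dimensions. It builds the two manifolds separately, works at integer times, and reaches the sharp rate by comparing manifolds built for different rates. It records $C^{k-1}$ smoothness for a $C^k$ cocycle, and takes the bounds on the cocycle as hypotheses. Here one fixed point replaces all of these constructions, no derivative is lost, and the bounds follow from Kolmogorov's criterion.

The separate ingredients are classical. The Green function comes from the theory of exponential dichotomies [Co], and our bound on it is the dual basis argument of Lyapunov–Perron regularity theory (see [B-P]). Orbits with jumps are familiar from shadowing and from Lin's method [Li]. The linearizing chart of an idempotent is due to Cartan [Ca]. Unstable manifolds are obtained from forward maps alone in [Ru.2] and [G-R.1], and weighted Hölder bounds like Proposition 2.1 appear in [L-M]. Our contribution is to combine them through the map $\sigma$; we know of no earlier proof that does so.

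## 2. Basic setting and preliminary results.

Let $(\Omega,\mathcal F,P)$ carry a jointly measurable $P$-preserving flow $(\theta_t)_{t\in\mathbf R}$. Let $(\mathcal F_s^t)_{s\le t}$ be a two-parameter filtration in the completion of $\mathcal F$, satisfying the usual conditions and $\theta_r^{-1}\mathcal F_s^t=\mathcal F_{s+r}^{t+r}$. An event is *sure* if it has probability one, and *invariant* if every $\theta_t$ maps it onto itself.

A *spatial semimartingale helix* is an a.s. continuous random field $F:\mathbf R\times\mathbf R^d\times\Omega\to\mathbf R^d$ with two properties. Each process $F(s+t,x)-F(s,x)$, $t\ge0$, is an $(\mathcal F_s^{s+t})_{t\ge0}$-semimartingale. For each $s$, almost surely,

$$F(t+s,x,\omega)=F(t,x,\theta_s\omega)+F(s,x,\omega)\quad\text{for all }t,x.$$

Its *local characteristics* are the time density $a(t,x,y)$ of the joint quadratic variation of $F(\cdot,x)$ and $F(\cdot,y)$, and the time density $b(t,x)$ of the bounded variation part of $F(\cdot,x)$.

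Fix an integer $k\ge1$ and $\delta\in(0,1]$. As in [Ku], membership of the class $B_{ub}^{k,\delta}$ means that the following quantities have a non-random bound on each bounded time interval.

- For $b$: the ratio $|b|/(1+|x|)$, the derivatives $D_x^\alpha b$ with $1\le|\alpha|\le k$, and the $\delta$-Hölder constants of those with $|\alpha|=k$.
- For $a$: the ratio $|a|/((1+|x|)(1+|y|))$, the derivatives $D_x^\alpha D_y^\alpha a$ with $1\le|\alpha|\le k$, and, for $|\alpha|=k$, their mixed second differences divided by $|x-x'|^\delta|y-y'|^\delta$.

**Hypothesis (IT$(k,\delta)$).** $F$ is a spatial semimartingale helix with $a,b\in B_{ub}^{k,\delta}$.

**Hypothesis (ST$(k,\delta)$).** $\overset{\circ}{F}$ is a spatial semimartingale helix with $a\in B_{ub}^{k+1,\delta}$ and $b,\tilde b\in B_{ub}^{k,\delta}$, where $\tilde b(t,x):=\sum_j\partial_{x_j}a^{\cdot,j}(t,x,y)|_{y=x}$.

Under (ST$(k,\delta)$), equation (S) is equation (I) for $F=\overset{\circ}{F}+\frac12\int_0^\cdot\tilde b\,dt$ ([Ku], Theorem 3.4.7). This $F$ satisfies (IT$(k,\delta)$), since brackets of helices are helices [Pr]. We therefore work with (I). The next theorem collects the standard facts that we quote about its flow.

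**Theorem 2.1.** *(Kunita; Arnold and Scheutzow)*

*Under (IT$(k,\delta)$), equation (I) has a jointly measurable flow $\phi_{s,t}(x,\omega)=\phi(t-s,x,\theta_s\omega)$ with the following properties.*

(i) *For every $\omega$, the maps $\phi_{s,t}$ are $C^k$ diffeomorphisms, their spatial derivatives of orders $0,\dots,k$ are continuous in $(s,t,x)$, and*
$$\phi(t+s,\cdot,\omega)=\phi(t,\cdot,\theta_s\omega)\circ\phi(s,\cdot,\omega),\qquad s,t\in\mathbf R.$$

(ii) *For $|\alpha|\le k$ and $p\ge2$, the field $\xi(s,t,x)=D^\alpha\phi_{s,s+t}(x)$ on $[0,1]^2\times\mathbf R^d$ satisfies*
$$\|\xi(s,t,x)-\xi(s',t',x')\|_{L^p}\le c_p(1+|x|+|x'|)\big(|x-x'|^\delta+|s-s'|^{\delta/2}+|t-t'|^{\delta/2}\big).\tag{1}$$

(iii) *The Jacobian $J_t=D\phi_{s,t}(x)$, $t\ge s$, solves $dJ=dM\,J$, where $M_t=\int_s^tDF(du,\phi_{s,u}(x))$.*

For (i), see [Ku], Theorem 4.6.5, and [A-S]. Part (ii) is a weakened form of [Ku], Lemma 4.5.6 and Theorem 4.6.4. Part (iii) is in [Ku], Section 4.6.

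We also use Kolmogorov's criterion ([Ku], Theorem 1.4.1). Let $\Xi$ be a random field on a compact box, with values in a separable Banach space. Suppose that $\|\Xi(y)-\Xi(y')\|_{L^p}\le c_p\sum_i|y_i-y_i'|^{\delta_i}$ for all $p\geq 2$. Then, given $0<\epsilon_i<\delta_i$, a modification of $\Xi$ satisfies $\|\Xi(y)-\Xi(y')\|\le N\sum_i|y_i-y_i'|^{\epsilon_i}$ with $EN<\infty$.

Only logarithms of norms will have to be integrable, so a crude polynomial bound on the flow is enough.

**Proposition 2.1.**

*For $\epsilon\in(0,\delta)$ there is an integrable random variable $N$ such that the following holds almost surely, for all $s,t\in[0,1]$ and $x\in\mathbf R^d$. On the ball $B(x,1)$, the maps $D^\alpha\phi_{s,s+t}$, $|\alpha|\le k$, and $(D\phi_{s,s+t})^{-1}$ have supremum and $\epsilon$-Hölder constant at most $N(1+|x|)^{d+2}$.*

*Proof.*

Itô's formula gives $d(J^{-1})=J^{-1}(-dM+dM\,dM)$. The drift and the brackets of $M$ have densities with a non-random bound. The Burkholder and Gronwall inequalities therefore bound each moment of $(D\phi_{s,s+t}(x))^{-1}$, uniformly on $[0,1]^2\times\mathbf R^d$. By Hölder's inequality and the identity $J^{-1}-J'^{-1}=J^{-1}(J'-J)J'^{-1}$, this field also satisfies (1).

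Let $\xi$ be any of the finitely many fields in the statement. On $[0,1]^2\times[-2,2]^d$ define the $\ell^1(\mathbf Z^d)$-valued field

$$\Xi(s,t,x):=\big((1+|z|)^{-d-2}\,\xi(s,t,z+x)\big)_{z\in\mathbf Z^d}.$$

Its values at $t=0$ are non-random and bounded. By (1), Minkowski's inequality and the convergence of $\sum_z(1+|z|)^{-d-1}$, Kolmogorov's criterion applies to $\Xi$. The resulting modification is indistinguishable from $\Xi$, because $\xi$ is continuous.

This bounds the supremum and the $\epsilon$-Hölder constant of $\xi(s,t,\cdot)$ on $z+[-2,2]^d$ by $N(1+|z|)^{d+2}$, with $N$ integrable. Each ball $B(x,1)$ lies in such a cube with $|z-x|\le\sqrt d$. □

## 3. The local stable manifold theorem.

From now on the flow $\theta$ is ergodic. Hölder exponents $\epsilon$ range over the rationals in $(0,\delta)$, which loses nothing. The letter $c$ denotes finite constants that may depend on $\omega$ and on fixed parameters, but not on time or space variables.

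**Definition 3.1.**

A *stationary trajectory* is given by an $\mathcal F$-measurable $Y:\Omega\to\mathbf R^d$ with $\phi(t,Y(\omega),\omega)=Y(\theta_t\omega)$ for all $t$ and $\omega$.

Fix such a $Y$ with $E\log^+|Y|<\infty$, and put

$$Z(t,x,\omega):=\phi(t,Y(\omega)+x,\omega)-Y(\theta_t\omega),\qquad T(t,\omega):=D_2\phi(t,Y(\omega),\omega).$$

Both are cocycles, $Z(t,0,\omega)=0$, and $T(t,\omega)=D_2Z(t,0,\omega)$.

For a $C^k$ map $f$ from the open unit ball of a Banach space to a Banach space, with $f(0)=0$, write

$$\|f\|_{k,\epsilon}:=\sum_{j=1}^k\big(\|D^jf(0)\|+[D^jf]_\epsilon\big),$$

where $[\,\cdot\,]_\epsilon$ is the $\epsilon$-Hölder constant. This is a complete norm on the $C^{k,\epsilon}$ maps vanishing at $0$, and it dominates $\sup\|Df\|$. Set

$$H_\epsilon(\omega):=\sup_{0\le t\le1}\big(\|Z(t,\cdot,\omega)\|_{k,\epsilon}+\|T(t,\omega)^{-1}\|\big).$$

A function $H\ge0$ is *tempered at* $\omega$ if $\sup_{t\in\mathbf R}e^{-\eta|t|}H(\theta_t\omega)<\infty$ for every $\eta>0$. The set of such $\omega$ is automatically invariant. Sums, products and positive powers of tempered functions are tempered.

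**Lemma 3.1.**

*The function $H_\epsilon$ is $\mathcal F$-measurable, $E\log^+H_\epsilon<\infty$, and $H_\epsilon$ is tempered on an invariant sure event in $\mathcal F$.*

*Proof.*

Let $\hat H(\omega):=\sup_{0\le s\le1}H_\epsilon(\theta_s\omega)$. By Theorem 2.1(i), all the suprema involved may be taken over countable dense sets. So $H_\epsilon$ and $\hat H$ are $\mathcal F$-measurable. Since $Y(\theta_s\omega)=\phi_{0,s}(Y(\omega),\omega)$, Proposition 2.1 gives, almost surely,

$$\hat H\le c_{d,k}\,N\sup_{0\le s\le1}(1+|Y\circ\theta_s|)^{d+2},\qquad \sup_{0\le s\le1}|Y\circ\theta_s|\le N(1+|Y|)^{d+2}.$$

Hence $E\log^+\hat H<\infty$. Now $H_\epsilon$ is tempered at $\omega$ exactly when the sequence $\log^+\hat H(\theta_n\omega)$, $n\in\mathbf Z$, is finite and $o(|n|)$. This event lies in $\mathcal F$, and it is sure by the Borel–Cantelli lemma. □

In particular, $\log^+\sup_{0\le t\le1}\|T(t,\cdot)^{\pm1}\|$ is integrable. This is the hypothesis of Oseledec's theorem in two-sided continuous time ([O]; [A], Theorems 3.3.10 and 3.4.11). That theorem gives non-random real exponents $\lambda_r<\dots<\lambda_1$ and, on an invariant sure event in $\mathcal F$, a measurable splitting $\mathbf R^d=\bigoplus_iE_i(\omega)$ with non-random dimensions $q_i$. It satisfies $T(t,\omega)E_i(\omega)=E_i(\theta_t\omega)$ and

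$$\lim_{t\to\pm\infty}\frac1t\log|T(t,\omega)v|=\lambda_i\quad(0\ne v\in E_i(\omega)),\qquad\lim_{t\to\pm\infty}\frac1t\log|\det T(t,\omega)|=\sum_iq_i\lambda_i.\tag{2}$$

Let $\Omega^*$ be the intersection of this event with the countably many events of Lemma 3.1. Below, $\omega\in\Omega^*$, and "tempered" means tempered at every point of $\Omega^*$.

**Definition 3.2.**

The stationary trajectory is *hyperbolic* if $E\log^+|Y|<\infty$ and no $\lambda_i$ is zero.

Assume hyperbolicity. Let $\lambda_-$ be the largest negative exponent, or $-\infty$ if there is none. Let $\lambda_+$ be the smallest positive exponent, or $+\infty$ if there is none. (These are $\lambda_{i_0}$ and $\lambda_{i_0-1}$ in [M-S.1].) Put

$$\mathcal S(\omega):=\bigoplus_{\lambda_i<0}E_i(\omega),\qquad\mathcal U(\omega):=\bigoplus_{\lambda_i>0}E_i(\omega),$$

and let $\Pi(\omega)$ be the projection onto $\mathcal S(\omega)$ along $\mathcal U(\omega)$.

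**The Green Function.**

A *weight* is a function $w(t)=\min(e^{\mu t},e^{\nu t})$ on $\mathbf R$, where $\lambda_-<\mu<0<\nu<\lambda_+$. It equals $e^{\mu t}$ for $t\ge0$ and $e^{\nu t}$ for $t\le0$. Being a minimum of exponentials, it satisfies

$$w(s)\,w(t)\le w(s+t),\qquad s,t\in\mathbf R,\tag{3}$$

with equality when $st\ge0$. For $n\in\mathbf Z$ define

$$G(n,\omega):=\begin{cases}T(n,\omega)\Pi(\omega),&n\ge0,\\-T(n,\omega)(I-\Pi(\omega)),&n<0,\end{cases}\qquad K_w(\omega):=1+\sup_{n\in\mathbf Z}\frac{\|G(n,\omega)\|}{w(n)}.$$

**Lemma 3.2.**

*For every weight $w$, the measurable function $K_w$ is tempered. If $T(n,\omega)v$ is bounded over $n\in\mathbf Z$, then $v=0$.*

*Proof.*

Choose a basis $e_1,\dots,e_d$ adapted to the splitting at $\omega$, with exponents $\chi_1,\dots,\chi_d$. Put $e_j(t):=T(t,\omega)e_j$, and let $(e_j^*(t))$ be the dual basis. Cramer's rule and Hadamard's inequality give

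$$|e_j^*(t)|\le\frac{\prod_{i\ne j}|e_i(t)|}{|\det(e_1(t),\dots,e_d(t))|}.$$

By (2) and continuity in $t$, for each $\eta>0$ we get

$$|e_j(t)|\le ce^{\chi_jt+\eta|t|},\qquad|e_j^*(t)|\le ce^{-\chi_jt+\eta|t|},\qquad t\in\mathbf R.$$

Now $G(n,\theta_s\omega)v=\pm\sum_j\langle e_j^*(s),v\rangle e_j(s+n)$. The sum is over $\chi_j<0$ if $n\ge0$, and over $\chi_j>0$ if $n<0$. For small $\eta$, each term has norm at most

$$ce^{\chi_jn+\eta|n|+2\eta|s|}|v|\le c\,w(n)e^{2\eta|s|}|v|.$$

Thus $K_w$ is tempered.

Finally, $\langle e_j^*(0),v\rangle=\langle e_j^*(n),T(n,\omega)v\rangle$ for all $n$, and $e_j^*(n)\to0$ as $\chi_jn\to+\infty$. If $T(n,\omega)v$ is bounded, every coordinate of $v$ therefore vanishes. □

Let $\ell_w$ be the Banach space of sequences $x=(x_n)_{n\in\mathbf Z}$ in $\mathbf R^d$ with $\|x\|_w:=\sup_n|x_n|/w(n)<\infty$. For $m\in\mathbf Z$ and $v\in\mathbf R^d$, let $G_mv$ be the sequence $(G(n-m,\theta_m\omega)v)_{n\in\mathbf Z}$. By (3),

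$$\|G_mv\|_w\le\frac{K_w(\theta_m\omega)}{w(m)}\,|v|.\tag{4}$$

**Orbits with a Jump.**

Write $f_n:=Z(1,\cdot,\theta_n\omega)=A_n+g_n$, where $A_n:=T(1,\theta_n\omega)$. Then $g_n(0)=0$, $Dg_n(0)=0$ and $\|g_n\|_{k,\epsilon}\le H_\epsilon(\theta_n\omega)$. A sequence $x$ is an *orbit with jump* $v\in\mathbf R^d$ if

$$x_n=f_{n-1}(x_{n-1})+\mathbf 1_{\{n=0\}}v,\qquad n\in\mathbf Z.$$

Equivalently,

$$x_n=Z(n,x_0,\omega)\quad(n\ge0),\qquad x_n=Z(n,x_0-v,\omega)\quad(n<0).\tag{5}$$

Fix a weight $w$. For $x$ in the open unit ball of $\ell_w$, put

$$\Gamma(x):=\sum_{m\in\mathbf Z}G_{m+1}\,g_m(x_m).$$

Also put

$$C_\epsilon(\omega):=1+\frac1{w(1)}\sum_{m\in\mathbf Z}K_w(\theta_{m+1}\omega)H_\epsilon(\theta_m\omega)\,w(m)^\epsilon.$$

**Lemma 3.3.**

*The function $C_\epsilon$ is tempered. The map $\Gamma$ takes values in $\ell_w$, with $\Gamma(0)=0$, $D\Gamma(0)=0$ and $\|\Gamma\|_{k,\epsilon}\le C_\epsilon(\omega)$. A sequence $x$ with $\|x\|_w<1$ is an orbit with jump $v$ if and only if*

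$$x=G_0v+\Gamma(x).\tag{6}$$

*Proof.*

By Lemmas 3.1 and 3.2, the $m$-th term of $C_\epsilon(\theta_t\omega)$ is at most $ce^{\eta|t|}e^{\eta|m|}w(m)^\epsilon$. This is summable in $m$ for small $\eta$, so $C_\epsilon$ is tempered.

The linear map $x\mapsto x_m$ has norm $w(m)\le1$. Composing $g_m$ with it multiplies $\|D^jg_m(0)\|$ by at most $w(m)^j$, and $[D^jg_m]_\epsilon$ by at most $w(m)^{j+\epsilon}$. Since $Dg_m(0)=0$, every nonzero term of the norm gains a factor $w(m)^{1+\epsilon}$ or smaller. By (4) and (3), the $m$-th summand of $\Gamma$ has $\|\cdot\|_{k,\epsilon}$-norm at most

$$\frac{K_w(\theta_{m+1}\omega)}{w(1)w(m)}\,H_\epsilon(\theta_m\omega)\,w(m)^{1+\epsilon}.$$

The series thus converges absolutely in that norm, and the assertions about $\Gamma$ follow.

Define $(Lx)_n:=x_n-A_{n-1}x_{n-1}$. The definition of $G$ gives $(LG_mv)_n=\mathbf 1_{\{n=m\}}v$. Hence

$$\big(L(x-G_0v-\Gamma(x))\big)_n=x_n-f_{n-1}(x_{n-1})-\mathbf 1_{\{n=0\}}v.$$

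By Lemma 3.2, $L$ is injective on bounded sequences. This proves the equivalence. □

Fix one rational $\gamma\in(0,\delta)$, write $K:=K_w$, and define

$$\beta:=(16K^2C_\gamma)^{-1/\gamma},\qquad R:=\frac{\beta}{2K},\qquad\rho:=\frac{R}{4K}.\tag{7}$$

These functions are $\mathcal F$-measurable, $0<\rho<R<\beta<1$, and $1/\rho$ is tempered. We omit the argument $\omega$ when it is fixed.

**Lemma 3.4.**

*For $|v|<R$ there is exactly one orbit $X(v)$ with jump $v$ and $\|X(v)\|_w\le\beta$. Moreover:*

(i) *The map $\sigma(v):=X(v)_0$ is $C^{k,\epsilon}$ on $B(0,R)$ for every $\epsilon$, and*
$$|\sigma(v)|\le2K|v|,\qquad D\sigma(0)=\Pi,\qquad\|D\sigma(v)-\Pi\|\le\frac1{8K}.$$

(ii) *For every weight $u$, the map $X$ is Lipschitz from $B(0,R)$ into $\ell_u$.*

*Proof.*

On the ball $\|x\|_w\le\beta$ we have $\|D\Gamma\|\le C_\gamma\beta^\gamma=1/(16K^2)<1/2$. Also $\|G_0v\|_w\le K|v|<\beta/2$. So the right side of (6) is a contraction of this ball into its interior. Its fixed point $X(v)$ is $2K$-Lipschitz in $v$, and $X(0)=0$.

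By the inverse function theorem, $X$ is $C^k$, with $DX=(I-D\Gamma(X))^{-1}G_0$. Repeated differentiation expresses $D^jX$, $j\le k$, as a polynomial in $G_0$, $(I-D\Gamma(X))^{-1}$ and the $D^i\Gamma(X)$, $i\le j$. All of these are bounded and $\epsilon$-Hölder in $v$, so $X$ is $C^{k,\epsilon}$. The zeroth coordinate of (6) reads $\sigma(v)=\Pi v+\Gamma(X(v))_0$, and (i) follows.

For (ii), put $\Delta:=X(v)-X(v')$. On the ball of radius $\beta w(m)$, the map $g_m$ has Lipschitz constant at most $H_\gamma(\theta_m\omega)w(m)^\gamma$. If $u,u'$ are weights with $u'\ge u\,w^{\gamma/2}$, then (6), together with (3) and (4) for $u'$, gives

$$\|\Delta\|_{u'}\le K_{u'}(\omega)|v-v'|+\frac{\|\Delta\|_u}{u'(1)}\sum_mK_{u'}(\theta_{m+1}\omega)H_\gamma(\theta_m\omega)\,w(m)^{\gamma/2}.$$

The series converges by temperedness. Thus (ii) passes from $u$ to $u'$. It holds for $w$, and any weight $u$ is reached from $w$ in finitely many such steps: use the weights $w^{1-j/l}u^{j/l}$, $0\le j\le l$, with $l$ so large that $u^{1/l}\ge w^{\gamma/2}$. □

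We can now state and prove the theorem.

**Theorem 3.1.** *(Local Stable and Unstable Manifolds; Mohammed and Scheutzow)*

*Assume (ST$(k,\delta)$) or (IT$(k,\delta)$) for some $k\ge1$ and $\delta\in(0,1]$. Let $Y$ give a hyperbolic stationary trajectory, and fix $\epsilon_1\in(0,-\lambda_-)$ and $\epsilon_2\in(0,\lambda_+)$. There are an invariant sure event $\Omega^*\in\mathcal F$ and $\mathcal F$-measurable functions $\beta_i>\rho_i>0$ on $\Omega^*$, $i=1,2$, such that the following holds for every $\omega\in\Omega^*$.*

(a) *Let $\tilde{\mathcal S}(\omega)$ consist of those $x\in\bar B(Y(\omega),\rho_1(\omega))$ for which*
$$|\phi(n,x,\omega)-Y(\theta_n\omega)|\le\beta_1(\omega)e^{(\lambda_-+\epsilon_1)n},\qquad n=0,1,2,\dots$$
*This set is a $C^{k,\epsilon}$ submanifold of the ball for all $\epsilon\in(0,\delta)$. Its tangent space at $Y(\omega)$ is $\mathcal S(\omega)$, so its dimension is non-random. Each of its points satisfies*
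$$\limsup_{t\to\infty}\frac1t\log|\phi(t,x,\omega)-Y(\theta_t\omega)|\le\lambda_-.$$

(b) *With $\operatorname{Lip}$ denoting the Lipschitz constant for the Euclidean distance,*
$$\limsup_{t\to\infty}\frac1t\log\operatorname{Lip}\big(\phi(t,\cdot,\omega)|_{\tilde{\mathcal S}(\omega)}\big)\le\lambda_-.$$

(c) *For some finite $\tau_1(\omega)$ and all real $t\ge\tau_1(\omega)$, we have $\phi(t,\tilde{\mathcal S}(\omega),\omega)\subseteq\tilde{\mathcal S}(\theta_t\omega)$. For all $t\ge0$, $T(t,\omega)\mathcal S(\omega)=\mathcal S(\theta_t\omega)$.*

(d) *Let $\tilde{\mathcal U}(\omega)$ consist of those $x\in\bar B(Y(\omega),\rho_2(\omega))$ for which*
$$|\phi(-n,x,\omega)-Y(\theta_{-n}\omega)|\le\beta_2(\omega)e^{(-\lambda_++\epsilon_2)n},\qquad n=0,1,2,\dots$$
*This set is a $C^{k,\epsilon}$ submanifold of the ball for all $\epsilon\in(0,\delta)$. Its tangent space at $Y(\omega)$ is $\mathcal U(\omega)$, so its dimension is non-random. Each of its points satisfies*
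$$\limsup_{t\to\infty}\frac1t\log|\phi(-t,x,\omega)-Y(\theta_{-t}\omega)|\le-\lambda_+.$$

(e) *We have*
$$\limsup_{t\to\infty}\frac1t\log\operatorname{Lip}\big(\phi(-t,\cdot,\omega)|_{\tilde{\mathcal U}(\omega)}\big)\le-\lambda_+.$$

(f) *For some finite $\tau_2(\omega)$ and all real $t\ge\tau_2(\omega)$, we have $\phi(-t,\tilde{\mathcal U}(\omega),\omega)\subseteq\tilde{\mathcal U}(\theta_{-t}\omega)$. For all $t\ge0$, $T(-t,\omega)\mathcal U(\omega)=\mathcal U(\theta_{-t}\omega)$.*

(g) $\mathbf R^d=T_{Y(\omega)}\tilde{\mathcal U}(\omega)\oplus T_{Y(\omega)}\tilde{\mathcal S}(\omega)$.

(h) *Extended by $\{Y(\omega)\}$ off $\Omega^*$, both $\tilde{\mathcal S}$ and $\tilde{\mathcal U}$ are $\mathcal F$-measurable maps into the space of non-empty compact subsets of $\mathbf R^d$ with the Hausdorff metric.*

*If the hypothesis holds for every $k$ and $\delta$, the manifolds are $C^\infty$.*

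**Remarks.**

(i) The proof gives $\rho_1=\rho_2=\rho$ and $\beta_1=\beta_2=\beta$ as in (7). It also shows that both manifolds meet the boundary sphere transversally.

(ii) If $\lambda_-=-\infty$, the exponential in (a) is read as $1$ for $n=0$ and as $0$ for $n\ge1$. Then $\tilde{\mathcal S}(\omega)=\{Y(\omega)\}$, and (a)–(c) are trivial with $\log0=-\infty$. The same applies to (d)–(f) if $\lambda_+=\infty$.

*Proof of Theorem 3.1.*

Take the weight $w$ with $\mu=\lambda_-+\epsilon_1$ and $\nu=\lambda_+-\epsilon_2$, and the radii (7). If $\lambda_-$ or $\lambda_+$ is infinite, take $\mu=-1$ or $\nu=1$ instead. The construction then gives $\{Y(\omega)\}$ on that side, as Remark (ii) requires. Fix $\omega\in\Omega^*$, and write

$$W^s:=\tilde{\mathcal S}(\omega)-Y(\omega),\qquad W^u:=\tilde{\mathcal U}(\omega)-Y(\omega).$$

*Step 1: $\sigma$ is idempotent.* For $|v|<R$ we claim that

$$\begin{aligned}\sigma(v)=v&\iff|Z(n,v,\omega)|\le\beta w(n)\ \text{ for all integers }n\ge0,\\ \sigma(v)=0&\iff|Z(n,-v,\omega)|\le\beta w(n)\ \text{ for all integers }n\le0.\end{aligned}\tag{8}$$

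The forward implications follow from (5), $\|X(v)\|_w\le\beta$ and $R<\beta$. For the converses, extend $(Z(n,v,\omega))_{n\ge0}$, respectively $(Z(n,-v,\omega))_{n<0}$, by zero to all of $\mathbf Z$. The result is an orbit with jump $v$ and norm at most $\beta$, so it is $X(v)$. This proves (8).

If $|v|\le\rho$, then $|\sigma(v)|<R$, and the forward orbit of $\sigma(v)$ is $(X(v)_n)_{n\ge0}$. So (8) gives $\sigma(\sigma(v))=\sigma(v)$.

*Step 2: the manifolds.* On $B(0,R)$ define Cartan's chart

$$h(v):=\Pi\sigma(v)+(I-\Pi)(v-\sigma(v))=v+(2\Pi-I)(\sigma(v)-\Pi v).$$

Since $\|2\Pi-I\|\le2K$, Lemma 3.4(i) gives $h(0)=0$, $Dh(0)=I$ and $\|Dh-I\|\le1/4$. Thus $h$ is a $C^{k,\epsilon}$ diffeomorphism onto an open set. For $|v|\le\rho$, Step 1 yields

$$h(\sigma(v))=\Pi\sigma(v)=\Pi h(v).$$

As $h$ is injective, $\sigma(v)=v$ is equivalent to $h(v)\in\mathcal S(\omega)$, and $\sigma(v)=0$ is equivalent to $h(v)\in\mathcal U(\omega)$. By (8),

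$$W^s=\bar B(0,\rho)\cap h^{-1}(\mathcal S(\omega)),\qquad-W^u=\bar B(0,\rho)\cap h^{-1}(\mathcal U(\omega)).\tag{9}$$

At a point $v\ne0$ of either preimage, the vector $y=Dh(v)^{-1}h(v)$ is tangent to that preimage, and

$$|y-v|\le\tfrac43|h(v)-Dh(v)v|\le\tfrac23|v|.$$

So $\langle y,v\rangle>0$, and the preimages are transversal to the sphere $|v|=\rho$. Hence $W^s$ and $W^u$ are compact $C^{k,\epsilon}$ submanifolds of $\bar B(0,\rho)$, with boundary on that sphere. Since $Dh(0)=I$, their tangent spaces at $0$ are $\mathcal S(\omega)$ and $\mathcal U(\omega)$. This proves (g) and the geometric parts of (a) and (d).

*Step 3: the rates.* Suppose that either $x,x'\in W^s$ and $t\ge0$, or $x,x'\in W^u$ and $t<0$. Put $n:=\lfloor t\rfloor$. By (5) and (8), $Z(n,x,\omega)$ equals $X(x)_n$ in the first case and $X(-x)_n$ in the second. In both cases it lies in $B(0,1)$, and

$$Z(t,\cdot,\omega)=Z(t-n,\cdot,\theta_n\omega)\circ Z(n,\cdot,\omega),\qquad0\le t-n<1.$$

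For every weight $u$, Lemma 3.4(ii) therefore bounds $|Z(t,x,\omega)-Z(t,x',\omega)|$ by $cH_\gamma(\theta_n\omega)u(n)|x-x'|$. For small $\eta>0$, the function $u(t)e^{-\eta|t|}$ is also a weight, and using it in place of $u$ absorbs the tempered factor. Since $u(n)\le u(t)/u(1)$, we obtain

$$|Z(t,x,\omega)-Z(t,x',\omega)|\le c\,u(t)\,|x-x'|\tag{10}$$

for every weight $u$. Letting the exponents of $u$ tend to $\lambda_-$ and $\lambda_+$ proves (b) and (e). Taking $x'=0$ completes (a) and (d).

*Step 4: invariance.* Let $x$ and $t$ be as in Step 3, and let $n$ be any integer with $n\geq0$ in the first case and $n\le0$ in the second. By (10) with $u=w$ and $x'=0$,

$$|Z(n,Z(t,x,\omega),\theta_t\omega)|=|Z(t+n,x,\omega)|\le c\,w(t)\,w(n).$$

Because $1/\rho$ is tempered, $c\,w(t)\le\rho(\theta_t\omega)<\beta(\theta_t\omega)$ once $|t|$ exceeds some $\tau(\omega)$. For such $t$, the case $n=0$ puts $Z(t,x,\omega)$ in $\bar B(0,\rho(\theta_t\omega))$, and the inequalities defining the manifold at $\theta_t\omega$ all hold. This proves the inclusions in (c) and (f). The linear identities there follow from the invariance of the spaces $E_i$.

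*Step 5: measurability.* Put

$$\psi_j(x,\omega):=\max\left\{\frac{|x-Y(\omega)|}{\rho(\omega)},\ \max_{0\le n\le j}\frac{|\phi(n,x,\omega)-Y(\theta_n\omega)|}{\beta(\omega)w(n)}\right\}.$$

These functions are continuous in $x$, $\mathcal F$-measurable in $\omega$ and increasing in $j$. By compactness, $\tilde{\mathcal S}(\omega)$ meets a non-empty compact set $Q$ exactly when $\inf_Q\psi_j(\cdot,\omega)\le1$ for all $j$. Each infimum may be taken over a countable dense subset of $Q$, so this event is in $\mathcal F$. The families $\{A:A\cap Q\ne\emptyset\}$ generate the Borel $\sigma$-algebra of the Hausdorff metric. Hence $\tilde{\mathcal S}$ is measurable. Using $-j\le n\le0$ treats $\tilde{\mathcal U}$, and (h) follows.

*Step 6: the smooth case.* Suppose that the hypothesis holds for all $k$. The versions of $\phi$ given by Theorem 2.1 for different $k$ coincide on a sure event. This event lies in $\mathcal F$ by continuity and is invariant by the cocycle property. Restrict to it, intersect the events $\Omega^*$ over $k$, and keep the radii (7) defined with one fixed $k$. By Lemma 3.3, $\Gamma$ is then $C^\infty$ on the unit ball of $\ell_w$. So $X$ and $h$ are $C^\infty$ on $B(0,R)$, and by (9) both manifolds are $C^\infty$. □
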